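\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\st}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.}\ }
\begin{document}

\title{A splitting theorem for\\ scalar curvature extremal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Cheeger--Gromoll type splitting theorem, in all dimensions and with no curvature hypothesis, for closed manifolds with positive first Betti number whose scalar curvature is extremal with respect to maps of nonzero degree. As an application, we determine which closed oriented three-manifolds carry extremal or rigid metrics in this sense. This solves the three-dimensional case of the corresponding existence problem of Gromov.
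\end{abstract}

\section{Introduction and statement of the main result}

Throughout, $(N,g)$ is a closed, connected, oriented Riemannian manifold of dimension $n\geq3$, with scalar curvature $\Sc_g$.

By a {\it competitor} we mean a closed, connected, oriented Riemannian $n$-manifold $(M,h)$, together with a smooth map $f:M\to N$, such that
$$\deg f\neq0,\qquad f^*g\leq h,\qquad \Sc_h\geq \Sc_g\circ f.\eqno(1.1)$$
We call $g$ {\it extremal} if $\Sc_h=\Sc_g\circ f$ for every competitor, and {\it rigid} if $f$ is a local isometry for every competitor. These are Gromov's notions of length extremality and length rigidity in the generalized sense \cite{G3}. Replacing $f^*g\leq h$ by $\|\Lambda^2df\|\leq1$ gives the stronger notions of {\it area extremal} and {\it area rigid} metrics.

\st{Basic Assumption 1.0.} The metric $g$ is extremal.

\bigskip
No condition is placed on the sign of $\Sc_g$. A competitor for a finite Riemannian cover of $N$ is also a competitor for $N$, so the assumption passes to finite covers.

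We will prove the following.

\st{Theorem 1.1.} {\it Suppose that Basic Assumption 1.0 holds and that $b_1(N)>0$.

(i) For every surjection $\pi_1(N)\to\Z$, the associated infinite cyclic cover of $N$ is isometric to a warped product
$$\left(\R\times\Sigma,\ u^2dt^2+g_\Sigma\right),\eqno(1.2)$$
where $(\Sigma,g_\Sigma)$ is closed and $u$ is a smooth positive function on $\Sigma$. The deck transformations change $t$ by constants. The metric $g$ is not rigid.

(ii) Some finite cover of $N$ is diffeomorphic to $T^k\times F$, where $k\geq1$, $F$ is closed and simply connected, and the translations of $T^k$ are isometries. In particular, $\pi_1(N)$ is virtually abelian.}

\bigskip
The theorem is aimed at the existence problem for extremal metrics. The first example with positive scalar curvature is the round sphere.

\st{Proposition 1.2.} (Llarull \cite{L}; see also \cite{LSW} for odd $n$) {\it Let $M$ be a closed connected spin Riemannian $n$-manifold with scalar curvature at least $n(n-1)$. Then any smooth area non-increasing map of nonzero degree from $M$ to the unit sphere $S^n$ is an isometry.}

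\bigskip
Under a spin condition on the map, Goette and Semmelmann \cite{GS} proved area extremality for manifolds with nonnegative curvature operator and nonzero Euler characteristic. Recent work treats products of convex hypersurfaces \cite{LZ,FSS}, compact semisimple Lie groups \cite{X1} and compact symmetric spaces \cite{X2}. All these results produce extremal metrics, and all the examples have nonnegative Ricci curvature.

Gromov \cite[Problem C]{G3} asks which manifolds admit extremal or rigid metrics. In particular, he asks whether every closed manifold carrying a metric with $\Sc\geq0$ admits an extremal one. For the generalized notions above, Theorem 1.1 gives a negative answer in every dimension $n\geq3$. In dimension three it leads to a complete solution: extremal metrics exist exactly on the manifolds with virtually abelian fundamental group, and rigid metrics exactly on those with finite fundamental group. We do not treat the narrower version of the problem, in which only $M=N$ and $f={\rm id}$ are allowed.

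Section 2 contains the proof of Theorem 1.1, and Section 3 the classification in dimension three.

\section{A proof of Theorem 1.1}

We will show that the cyclic cover is filled by area minimizing hypersurfaces, that one of them is smooth, and then that all of them are totally geodesic.

We write $\Delta={\rm tr}\,\nabla^2$. A domain is {\it strictly mean convex} if its boundary has positive mean curvature, with the sign for which Euclidean balls have this property. For a metric $h=v^2dt^2+\gamma_t$, put $A=(2v)^{-1}\partial_t\gamma_t$ and $H={\rm tr}_{\gamma_t}A$. Then
$$\Sc_h=\Sc_{\gamma_t}-\frac{2\Delta_{\gamma_t}v}{v}-\frac2v\,\partial_tH-H^2-|A|^2.\eqno(2.1)$$

The first lemma rests on the doubling construction of Gromov and Lawson \cite{GL}.

\st{Lemma 2.1.} {\it No finite cover of $N$ contains a compact, connected, smooth, strictly mean convex domain $K$ with disconnected boundary.}

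\pf We may assume that $K\subset N$. On a collar of $\partial K$, write $g=dr^2+g_r$ with $r\leq0$, and take the collar so thin that the level sets of $r$ have mean curvature $H\geq H_0>0$.

For small $b>0$, set $\psi(\sigma)=\tan(\pi\sigma/2b)$. Define a smooth even function $r(\sigma)$ on $[-2b,2b]$ by $r(0)=0$ and
$$r'=-\tanh\psi\ \ {\rm for}\ |\sigma|<b,\qquad r'=-{\rm sign}\,\sigma\ \ {\rm for}\ |\sigma|\geq b.$$
Equip $[-2b,2b]\times\partial K$ with $h=d\sigma^2+g_{r(\sigma)}$. The map $p(\sigma,x)=(r(\sigma),x)$ satisfies $p^*g\leq h$, and it is a local isometry for $|\sigma|\geq b$. For $|\sigma|<b$ we have $-r''=\psi'(1-r'^2)$, so (2.1) gives
$$\Sc_h-\Sc_g\circ p=(1-r'^2)\left(2\psi'H+2\partial_rH+H^2+|A|^2\right).\eqno(2.2)$$
Since $\psi'\geq\pi/2b$, this is positive when $b$ is small.

Attach a copy of $K\setminus\{r>r(2b)\}$ at each end of the cylinder, and call these copies $K^+$ and $K^-$. We get a metric $h$ on the double $DK$ and a smooth map $p:DK\to K$ with $p^*g\leq h$ and $\Sc_h\geq\Sc_g\circ p$. The last inequality is strict somewhere. Orient $DK$ so that $p$ preserves orientation on $K^+$.

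Let $S^+$ be a hypersurface in the interior of $K^+$ that is parallel to one boundary component, and let $S=p(S^+)$. As $\partial K$ has a second component, $DK\setminus S^+$ is connected. Cut $DK$ along $S^+$, cut $N$ along $S$, and reglue crosswise. Since $p$ is an orientation preserving isometry near $S^+$, the result is a closed, connected, oriented Riemannian manifold $M$. The maps $p$ and ${\rm id}_N$ combine to a smooth map $f:M\to N$. A point outside $K$ has exactly one preimage, so $\deg f=1$. This competitor contradicts extremality.\ \ Q.E.D.

\bigskip
Now fix a surjection $\pi_1(N)\to\Z$. Let $\widetilde N$ be the associated cover and $\tau$ a generator of its deck group. Choose a smooth function $\theta:\widetilde N\to\R$ with $\theta\circ\tau=\theta+1$ for which $0$ is a regular value. Choose also a compact connected set $Q\supset\theta^{-1}([0,1])$.

A set $\Omega\subset\widetilde N$ of finite perimeter $P(\Omega)$ is {\it admissible} if, up to null sets,
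$$\{\theta<-m\}\subset\Omega\subset\{\theta<m\}\eqno(2.3)$$
for some integer $m\geq1$. A {\it minimizer} is an admissible set of least perimeter. We write $\partial\Omega$ for the support of the perimeter measure.

We use the following facts about sets minimizing $P-\varepsilon\,\vol$, $0\leq\varepsilon\leq1$, possibly between two disjoint smooth obstacles. For (a) and (b), see \cite{M,S1}. Statement (c) is Simon's strict maximum principle and its corollaries \cite{S2}.

\begin{itemize}
\item[(a)] In a small ball of radius $r$ centered on $\partial\Omega$, both $\Omega$ and its complement have volume at least $cr^n$, and the perimeter is comparable to $r^{n-1}$. The constants depend only on the local geometry of the manifold and the obstacles. Hence $L^1_{\rm loc}$ convergence of such sets implies local Hausdorff convergence of their boundaries.
\item[(b)] Away from the obstacles, $\partial\Omega$ is smooth with mean curvature $\varepsilon$, outside a closed singular set of vanishing $(n-3)$-dimensional Hausdorff measure. Its tangent cones are area minimizing. A point is regular if one of its tangent cones lies in a half-space. Near a regular point of a limit, convergence of boundaries is smooth and one-sheeted.
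\item[(c)] Suppose that $\varepsilon=0$ and that there are no obstacles. Then the components of $\partial\Omega$ are locally finite, and each has connected regular part. If $\Omega\subset\Omega'$ are two such sets and $x\in\partial\Omega\cap\partial\Omega'$, then the components of the two boundaries through $x$ coincide.
\end{itemize}

A {\it leaf} is a component of the boundary of a minimizer. We note that a leaf with totally geodesic regular part is smooth. Indeed, the regular part of each tangent cone is then totally geodesic by (b) and connected by (c), so the cone is a hyperplane.

\st{Lemma 2.2.} {\it Minimizers exist, and there is an integer $D$ such that every minimizer has a translate satisfying (2.3) with $m=D$. Two leaves are equal or disjoint.}

\pf Let $\Omega$ have least perimeter among the sets satisfying (2.3) for a fixed $m$. Then $P(\Omega)\leq P(\{\theta<0\})$.

Suppose that $\partial\Omega$ has points on both sides of the level $\theta=j$, where $j\in\Z$. Then $\partial\Omega$ meets $\tau^jQ$. Otherwise a neighborhood of the connected set $\tau^jQ$ lies in $\Omega$ or in its complement, and one of $\Omega\cup\{\theta<j\}$ and $\Omega\cap\{\theta<j\}$ has smaller perimeter. By (a), the number of such $j$ is bounded independently of $m$. So is the oscillation of $\theta$ on $\partial\Omega$.

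The sets $\bigcup_{i\geq j}\tau^iQ$ and $\bigcup_{i\leq j}\tau^iQ$ are connected. It follows that a translate of $\Omega$ satisfies (2.3) with a constant $D$ independent of $m$. Thus the least perimeter is the same for all $m\geq D$, which proves the first assertion.

Let $\Omega,\Omega'$ be minimizers and $x\in\partial\Omega\cap\partial\Omega'$. Since
$$P(\Omega\cap\Omega')+P(\Omega\cup\Omega')\leq P(\Omega)+P(\Omega'),$$
the intersection and the union are minimizers. If $x$ lies on the boundary of either, then $\partial\Omega=\partial\Omega'$ near $x$ by (c). If not, then $\Omega'$ is the complement of $\Omega$ near $x$, and again the boundaries agree near $x$. So the intersection of two leaves is open and closed in each.\ \ Q.E.D.

\bigskip
By Lemma 2.2 and (a), the minimizers whose boundaries meet a given compact set form a compact family. In particular, the union of all leaves is closed. It is also $\tau$-invariant.

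\st{Lemma 2.3.} {\it Every point of $\widetilde N$ lies on a leaf.}

\pf Suppose not. Choose a small closed ball $B$ inside an open ball that meets no leaf. Choose $l$ so that some minimizer contains $\tau^{-l}B$ and is disjoint from $\tau^lB$. By Lemma 2.2, for $m$ large, every such minimizer contains a fixed neighborhood of $O_-$ and avoids a fixed neighborhood of $O_+$, where
$$O_-=\{\theta\leq-m\}\cup\tau^{-l}B,\qquad O_+=\{\theta\geq m\}\cup\tau^lB.$$
Let $\Omega_\varepsilon$ minimize $P(\Omega)-\varepsilon\,\vol(\Omega\setminus O_-)$ among the sets that contain $O_-$ and avoid $O_+$. Every subsequential limit as $\varepsilon\to0$ is a minimizer of the kind just described. By (a), we can fix $\varepsilon>0$ so that the boundary of $\Omega=\Omega_\varepsilon$ touches neither obstacle. We take $\Omega$ to be open.

We next replace $\Omega$ by a smooth strictly mean convex domain. Such smoothings go back to Gromov \cite{G2}; here are the details. Let $d$ be the distance to $\partial\Omega$ inside $\Omega$. For small $d_0>0$, consider the compact set $E=\{d_0\leq d\leq2d_0\}$.

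Let $x\in E$ and let $y\in\partial\Omega$ be a nearest point. By (b), $y$ is regular. Bend a small piece of $\partial\Omega$ outwards to get a hypersurface $S$ that meets $\overline\Omega$ only at $y$, and has there strictly smaller second fundamental form and mean curvature greater than $\varepsilon/2$. Then the distance $d_S$ to $S$ is smooth near $x$, and
$$d\leq d_S\leq{\rm dist}(\cdot,y)$$
near $x$, with equality at $x$. Let $k_1,\dots,k_{n-1}$ be the eigenvalues of $-\nabla^2d_S$ at $x$ on the orthogonal complement of $\nabla d_S$. The second inequality gives $k_i\geq-C$, with $C>0$ independent of $x\in E$. If $d_0$ is small, the Riccati equation gives
$$k_1+\cdots+k_{n-1}\geq\varepsilon/2-2d_0\max|\Ric|>0.$$
Fix $\lambda>(n-2)C$. The Hessian of $\varphi=e^{-\lambda d_S}$ at $x$ has eigenvalues $\lambda\varphi\cdot(\lambda,k_1,\dots,k_{n-1})$, and any $n-1$ of them have positive sum. Hence, near $x$,
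$$(\Delta\varphi)g-\nabla^2\varphi>0.\eqno(2.4)$$

Subtract from $\varphi$ a small multiple of ${\rm dist}(\cdot,x)^2$, and add a much smaller positive constant. This gives a function $\varphi_x$ satisfying (2.4) on a small ball about $x$. It exceeds $e^{-\lambda d}$ at $x$, is less than $e^{-\lambda d}$ near the boundary of the ball, and is at most $e^{-\lambda d}+\delta$, for any prescribed $\delta>0$. Finitely many of the sets $\{\varphi_x>e^{-\lambda d}\}$ cover $E$.

As in Richberg's approximation argument, take a regularized maximum $\Phi$ of these functions (cf. \cite[Chapter I, \S5.E]{D}). With a small enough regularization parameter, $\Phi$ is smooth near $E$ and within $2\delta$ of $e^{-\lambda d}$ on $E$. Its Hessian is a convex combination of the Hessians of the $\varphi_x$ plus a nonnegative form, so $\Phi$ satisfies (2.4). For $\delta$ small, choose a regular value $c$ of $\Phi$ close to $e^{-3\lambda d_0/2}$. Then
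$$V_+=\{d\geq2d_0\}\cup\{x\in E:\Phi(x)\leq c\}$$
is a smooth admissible domain, and it is strictly mean convex by (2.4).

Interchanging the two ends of $\widetilde N$, we get a smooth strictly mean convex domain $V_-$ with admissible complement. For large $j$, the domain $\tau^jV_+\cap\tau^{-j}V_-$ is compact, and its boundary is the disjoint union of $\tau^j\partial V_+$ and $\tau^{-j}\partial V_-$. Let $K$ be its component containing $Q$. Paths from $Q$ to the two ends show that $\partial K$ meets both parts. Finally, $K$ embeds in $\widetilde N/\langle\tau^q\rangle$ for large $q$. This contradicts Lemma 2.1.\ \ Q.E.D.

\bigskip
For $n\geq8$ the leaves might be singular. To exclude this, we use the first order consequence of extremality. For a distribution $w$ on $N$, set
$${\cal S}(w)=(\Delta w)g-\nabla^2w+w\,\Ric.\eqno(2.5)$$
The operator $-{\cal S}$ is the formal adjoint of the linearization $\Sc'_g$ of the scalar curvature (cf. \cite{FM}). For smooth positive $w$, the inequality ${\cal S}(w)\geq0$ is known as the substatic condition \cite{B,BF}.

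\st{Lemma 2.4.} {\it There is a nonzero function $w\geq0$ in $L^\infty(N)\cap W^{1,1}(N)$ with ${\cal S}(w)\geq0$.}

\pf No positive definite symmetric tensor $k$ has $\Sc'_g(k)>0$ everywhere, for otherwise $g+\varepsilon k$ would contradict extremality. By the Hahn--Banach theorem, there is a nonzero measure $w\geq0$ with $\int\Sc'_g(k)\,dw\leq0$ for all $k\geq0$. This means that ${\cal S}(w)\geq0$.

Taking the trace, we see that $\Delta w$ is a measure and that $(1-\Delta)w\leq Cw$. The first property gives $w\in W^{1,1}$. The second gives $w\leq C^j(1-\Delta)^{-j}w$ for all $j$, and the right side is continuous for large $j$.\ \ Q.E.D.

\st{Lemma 2.5.} {\it Let $w$ be as in Lemma 2.4, lifted to $\widetilde N$, and let $v$ be its trace on the regular part $\Sigma^\circ$ of a leaf $\Sigma$. If $v\neq0$, then $\Sigma$ is smooth and totally geodesic, and $v$ is a positive Jacobi field. Moreover, $v\neq0$ for at least one leaf.}

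\pf Let $\nu$ be the unit normal. In Fermi coordinates near a compact part of $\Sigma^\circ$, with parallel hypersurfaces $\Sigma_r$, we have
$$0\leq{\cal S}(w)(\partial_r,\partial_r)=\Delta_{\Sigma_r}w+H_r\,\partial_rw+\Ric(\partial_r,\partial_r)w.$$
Test this against $\zeta(x)\delta^{-1}\eta(r/\delta)$, where $\zeta,\eta\geq0$ are smooth with compact support and $\int\eta=1$. Since $H_r=O(r)$ and $\nabla w\in L^1$, the contribution of the middle term tends to zero with $\delta$. Therefore
$$\Delta_\Sigma v+\Ric(\nu,\nu)v\geq0\eqno(2.6)$$
on $\Sigma^\circ$ in the sense of distributions. Being a bounded subsolution, $v$ lies in $W^{1,2}_{\rm loc}(\Sigma^\circ)$.

The index form $I(\xi,\xi)=\int|\nabla\xi|^2-(|A|^2+\Ric(\nu,\nu))\xi^2$ is nonnegative on functions with compact support in $\Sigma^\circ$. By (a) and (b), there are Lipschitz functions $\zeta_j$ with compact support in $\Sigma^\circ$, eventually equal to $1$ on each compact subset, such that $\int|\nabla\zeta_j|^2\to0$. Testing (2.6) against $\zeta_j^2v$ yields
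$$I(\zeta_jv,\zeta_jv)+\int_\Sigma|A|^2\zeta_j^2v^2\leq\int_\Sigma v^2|\nabla\zeta_j|^2\longrightarrow0.\eqno(2.7)$$
Thus $vA=0$. By (2.7) and the Cauchy--Schwarz inequality for $I$, we also have $I(v,\xi)=0$ for every test function $\xi$. So $v$ is a smooth nonnegative Jacobi field on the connected manifold $\Sigma^\circ$. If $v\neq0$, it is positive. Then $A=0$, and $\Sigma$ is smooth.

For the last assertion, choose a Lebesgue point $x$ of both $w$ and $|\nabla w|$ with $w(x)>0$. By Lemma 2.3, $x\in\partial\Omega$ for some minimizer $\Omega$. Suppose that $w$ has zero trace on the leaf through $x$. Then ${\bf 1}_\Omega w$ is in $W^{1,1}$ near $x$, with gradient ${\bf 1}_\Omega\nabla w$. By the Poincar\'e inequality, its mean oscillation on the ball $B_r(x)$ is $O(r)$. But $w(x)>0$, and both $\Omega$ and its complement fill a definite proportion of $B_r(x)$ by (a). This is a contradiction.\ \ Q.E.D.

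\st{Lemma 2.6.} {\it The cover $\widetilde N$ is isometric to $(\R\times\Sigma,\ u(t,x)^2dt^2+g_\Sigma)$, where $\Sigma$ is closed and connected, $\int_\Sigma u(t,\cdot)=1$, and $t\circ\tau=t+T$ for a constant $T>0$.}

\pf Let ${\cal O}$ be the union of the smooth leaves. It is nonempty by Lemma 2.5.

Let $\Sigma$ be a smooth leaf, and let $x_j\to x\in\Sigma$. By Lemma 2.3, there are minimizers $\Omega_j$ with $x_j\in\partial\Omega_j$. By Lemma 2.2, every subsequential limit has $\Sigma$ as a boundary component. So by (b), every point close to $\Sigma$ lies on a leaf that is a $C^{2,\alpha}$-small graph over $\Sigma$.

In particular, the Jacobi operator of $\Sigma$ is not invertible. By stability, its kernel is spanned by a positive function. As in \cite{ACG}, apply the inverse function theorem to
$$(\xi,c)\longmapsto\Big(H({\rm graph}\,\xi)-c,\ \int_\Sigma\xi\Big),\qquad \xi\in C^{2,\alpha}(\Sigma),\ c\in\R.$$
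It shows that the small graphs of constant mean curvature form a single smooth family $\Sigma_s$, which foliates a neighborhood of $\Sigma$. Each nearby leaf belongs to this family, so $\Sigma_s$ is a leaf for every small $s$. Hence ${\cal O}$ is open.

The compact leaf $\Sigma$ differs from its nontrivial translates, so it is disjoint from them. Thus a small foliated neighborhood of $\Sigma$ embeds in $N$. Write $g=u^2ds^2+g_s$ there. Replace $g$ by $h=\rho(s)^2u^2ds^2+g_s$, where $\rho\geq1$, $\rho(0)>1$, and $\rho-1$ has small support. As the $\Sigma_s$ are minimal, (2.1) gives
$$\Sc_h=\Sc_g+(1-\rho^{-2})|A|^2.\eqno(2.8)$$
By extremality, $\Sigma$ is totally geodesic.

Next, suppose that $x_j\to x$, where $x_j$ lies on a smooth leaf $\Sigma_j\subset\partial\Omega_j$. We may assume that $\Omega_j\to\Omega$. Let $\Sigma$ be the component of $\partial\Omega$ through $x$. Since the $\Sigma_j$ are complete and totally geodesic, after passing to a subsequence their geodesic discs of a fixed small radius about $x_j$ converge to a disc in $\Sigma$. This disc contains a regular point of $\Sigma$. By (b) and the connectedness of $\Sigma^\circ$, every compact subset of $\Sigma^\circ$ is then smoothly approximated by pieces of $\Sigma_j$. So $\Sigma^\circ$ is totally geodesic, and $\Sigma$ is smooth. Hence ${\cal O}$ is closed, and ${\cal O}=\widetilde N$.

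We have foliated $\widetilde N$ by compact leaves with product neighborhoods. The leaf space is a connected noncompact one-manifold, which we parametrize by the signed volume $t$ between leaves. The map $\tau$ acts on this interval as an isometry without fixed points. So the interval is $\R$, and $\tau$ acts by a translation. The normal flow identifies $\widetilde N$ with $\R\times\Sigma$, and $A=0$ says that the metric on the leaves does not depend on $t$.\ \ Q.E.D.

\st{Lemma 2.7.} {\it The function $u$ does not depend on $t$.}

\pf Write $V(t,x)=\Sc_g$. By (2.1), $u(t,\cdot)$ is the normalized positive solution of
$$\left(-2\Delta_\Sigma+\Sc_{g_\Sigma}-V(t,\cdot)\right)u=0.\eqno(2.9)$$
It is therefore enough to show that $\partial_tV=0$. Suppose instead that $\psi=-\partial_tV(t_0,\cdot)$ is not identically zero.

Put $C=2\max u^2\cdot\max|d\psi|^2$ and $\gamma_e=(1+Ce^2)g_\Sigma$. Let $\Lambda(t,e)$ be the lowest eigenvalue of
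$$-2\Delta_{\gamma_e}+\Sc_{\gamma_e}-V(t+e\psi(x),x),$$
and let $U(t,e,\cdot)$ be its positive eigenfunction with integral $1$ for $g_\Sigma$. Both depend smoothly on $(t,e)$. By (2.9), $\Lambda(t,0)=0$ and $U(t,0,\cdot)=u(t,\cdot)$. Moreover,
$$\partial_e\Lambda(t_0,0)=\frac{\int_\Sigma\psi^2\,u(t_0,\cdot)^2}{\int_\Sigma u(t_0,\cdot)^2}>0.$$
Hence there is $c>0$ such that $\Lambda(t,e)\geq ce$ for $t$ near $t_0$ and small $e\geq0$.

Let $\chi(t)$ be the square of a small nonzero bump function supported near $t_0$. Then $\chi'^2\leq C_1\chi$. For a constant $L>1$, define on one period centered at $t_0$
$$f(t,x)=\left(t+\chi(t)\psi(x),\,x\right),\qquad h=L^2\,U(t,\chi(t),x)^2dt^2+\gamma_{\chi(t)}.\eqno(2.10)$$
These descend to a map $f:N\to N$ homotopic to the identity and to a metric $h$ on $N$. For large $L$,
$$f^*g\leq2(u\circ f)^2\left((1+\chi'\psi)^2dt^2+\chi^2d\psi^2\right)+g_\Sigma\leq h.$$
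In (2.1) for $h$, the terms containing $A$ and $H$ are bounded in absolute value by $C_2L^{-2}(\chi+\chi'^2)$, with $C_2$ independent of $L$. Consequently,
$$\Sc_h-\Sc_g\circ f\geq\Lambda(t,\chi)-C_2L^{-2}(\chi+\chi'^2)\geq\frac c2\,\chi$$
for large $L$. This contradicts extremality.\ \ Q.E.D.

\bigskip
Lemmas 2.6 and 2.7 give the splitting (1.2). By (2.1), the metric $4u^2dt^2+g_\Sigma$ on $N$ has the same scalar curvature as $g$, so $g$ is not rigid. This proves part (i). Part (ii) needs two further lemmas.

\st{Lemma 2.8.} {\it The group $\pi_1(N)$ is virtually nilpotent.}

\pf The Killing field $\partial_t$ descends to $N$. Average the function $w$ of Lemma 2.4 over the closure of its flow. The new $w$ is independent of $t$, so by Lemma 2.5 it is a positive Jacobi field on $\Sigma$. So is $u$. Hence $w$ is a multiple of $u$, and ${\cal S}(u)\geq0$.

We now use the volume comparison for substatic manifolds \cite{B,BF}, and recall the argument. On the universal cover, consider the spheres about a point $p$ for the metric $u^{-2}g$. They move with normal speed $u$ with respect to $g$. Along a minimizing geodesic of $u^{-2}g$, let $s$ be the $g$-arclength, and let $H$ and $J$ be the mean curvature and area element of these spheres for $g$. The variation formula for $H$ reads
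$$u\,\partial_sH=-{\cal S}(u)(\nu,\nu)+H\,\partial_su-u|A|^2.$$
Put $d\lambda=u\,ds$ and $\Theta=H/u=\partial_\lambda\log J$. Then $\partial_\lambda\Theta\leq-\Theta^2/(n-1)$, so $J\leq(\lambda/u(p))^{n-1}$. Since $u$ lies between two positive constants, balls of radius $R$ in the universal cover have volume $O(R^n)$. Thus $\pi_1(N)$ has polynomial growth, and is virtually nilpotent by Gromov's theorem \cite{G1}.\ \ Q.E.D.

\st{Lemma 2.9.} {\it Let $b=b_1(N)$. There is a finite covering $T^b\times F\to N$, with $F$ closed and connected, for which the translations of $T^b$ are isometries.}

\pf We follow the standard argument for homologically injective actions (cf. \cite{CR}). Let $G$ be the identity component of the isometry group of $N$, and let $o:G\to N$ be an orbit map.

Let $\omega$ be the harmonic representative of a primitive class in $H^1(N;\Z)$. By part (i), $\omega$ is cohomologous to $\pm dt/T$, and $X=\partial_t$ is a Killing field. The function $\omega(X)$ is constant because $\omega$ is closed and $G$-invariant. Its mean value is $\pm1/T$ because ${\rm div}\,X=0$. So $o^*\omega$ is a nonzero invariant one-form on the compact group $G$, and it is not exact. Thus $o^*$ is injective on $H^1(N;{\bf Q})$.

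The fundamental group of a maximal torus surjects onto $\pi_1(G)$. We can therefore choose a homomorphism $T^b\to G$ whose orbit maps induce isomorphisms on $H_1(\,\cdot\,;{\bf Q})$. The generators of this action pair nondegenerately with the harmonic one-forms at every point. Hence the Albanese map of $N$ is a submersion, and the orbits are transverse to its fibers. If $F$ is a component of a fiber, the action map $T^b\times F\to N$ is a local diffeomorphism of closed manifolds, and so a finite covering.\ \ Q.E.D.

\bigskip
By Lemma 2.9, every finite cover of $N$ has first Betti number at most $n$. Apply the lemma to a cover on which this number takes its maximal value $k$. Then all finite covers of $F$ have vanishing first Betti number. As $\pi_1(F)$ is finitely generated and virtually nilpotent by Lemma 2.8, it is finite. Replacing $F$ by its universal cover gives part (ii), and Theorem 1.1 follows.\ \ Q.E.D.

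\section{Extremal and rigid metrics on three-manifolds}

In dimension three, Theorem 1.1 supplies all the obstructions.

\st{Theorem 3.1.} {\it Let $N$ be a closed, connected, oriented three-manifold.

(i) $N$ admits an extremal metric if and only if it is a spherical space form, a flat manifold, $S^2\times S^1$, or ${\bf RP}^3\#{\bf RP}^3$. Each of these admits an area extremal metric.

(ii) $N$ admits a rigid metric if and only if it is a spherical space form. Each of these admits an area rigid metric.}

\pf Let $g$ be extremal. If $\pi_1(N)$ is finite, then $N$ is a spherical space form by Perelman's geometrization theorem.

If $\pi_1(N)$ is infinite, then $N$ has a finite cover with $b_1>0$. This follows from geometrization and Agol's theorem \cite{A}; see \cite{AFW}. Apply Theorem 1.1 to that cover. By part (i), $g$ is not rigid. By part (ii), $N$ is finitely covered by $T^3$ or by $S^1\times S^2$. By geometrization again, $N$ is then flat, or $S^2\times S^1$, or ${\bf RP}^3\#{\bf RP}^3$. Since rigid metrics are extremal, both necessity statements follow.

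The converse statements are known, and we recall why they hold. Area extremality and area rigidity descend from a finite Riemannian cover: pull the cover back to a competitor and take a component of nonzero degree. So it is enough to consider the standard $S^3$, flat tori, and the product $S^2\times S^1$ with $\Sc=2$.

Every oriented three-manifold is spin, so Proposition 1.2 applies to $S^3$. In the other two cases, let $s\in\{0,2\}$ be the scalar curvature of the target. Suppose that $f:(M,h)\to N$ is area non-increasing of nonzero degree, and that $\Sc_h\geq s$ with strict inequality somewhere. The operator $-8\Delta+\Sc_h-s$ has lowest eigenvalue $\mu>0$. If $\phi>0$ is a corresponding eigenfunction, then $h'=\phi^4h$ satisfies
$$\Sc_{h'}=(s+\mu)\phi^{-4}.\eqno(3.1)$$
For $N=T^3$ this is impossible, because a closed three-manifold of positive scalar curvature has no map of nonzero degree to $T^3$ \cite{GL,SY}.

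For $N=S^2\times S^1$, minimize $h'$-area in the class dual to the pullback of a generator of $H^1(S^1;\Z)$. Some component $S$ of the minimizing surface maps to $S^2$ with nonzero degree, so its $h$-area is at least $4\pi$. By (3.1), stability and the Gauss--Bonnet theorem, as in \cite{SY},
$$4\pi(2+\mu)\leq\int_S\Sc_{h'}\,dA_{h'}\leq4\pi\chi(S)\leq8\pi.$$
This is a contradiction.\ \ Q.E.D.

\st{Remark 3.2.} By Theorem 1.1(ii) with $k=3$, an extremal metric on a closed oriented aspherical three-manifold is itself flat.

\st{Remark 3.3.} In dimensions $n\geq4$, Theorem 1.1 shows that the fundamental group of an extremal manifold is virtually abelian unless it is an infinite group whose finite index subgroups all have finite abelianization. We do not know whether this last case occurs.

\bigskip
We end with manifolds of positive scalar curvature that have no extremal metric. Recall that connected sums preserve the existence of positive scalar curvature in dimensions at least three \cite{GL2}.

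\st{Example 3.4.} Take a connected sum of at least two three-manifolds, each of which is $S^2\times S^1$ or a spherical space form other than $S^3$. By Theorem 3.1, the only such sum with an extremal metric is ${\bf RP}^3\#{\bf RP}^3$.

\st{Example 3.5.} For every $n\geq3$, the manifold $(S^1\times S^{n-1})\#(S^1\times S^{n-1})$ has no extremal metric, since its fundamental group is free of rank two. The product of $S^2$ with a nilmanifold other than a torus has none either. The obstruction can occur even when $\pi_1=\Z$: the manifold $(S^1\times S^3)\#{\bf CP}^2$ has Euler characteristic $1$, so it has no finite cover of the form $T^k\times F$ with $k\geq1$.

\end{document}
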